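\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*{\FF}{\mathbb{F}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\calO}{\mathcal{O}}
\newcommand*{\calU}{\mathcal{U}}
\newcommand*{\A}{\mathtt{A}}
\newcommand*{\x}{\mathbf{x}}
\newcommand*{\y}{\mathbf{y}}
\newcommand*{\FB}{\mathrm{FB}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\shent}{H}
\DeclareMathOperator{\info}{I}
\DeclareMathOperator{\KL}{D}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\f}{f}
\DeclareMathOperator{\press}{p}
\DeclareMathOperator{\arctanh}{arctanh}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{Nonequilibrium Ising states on free groups\\ from a two-spin inequality}
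\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shriver proved that, between the uniqueness and reconstruction thresholds, a typical sofic approximation to a free group gives the free-boundary Ising state a pressure which is finite but not maximal. We give a short, self-contained proof. One inequality for the joint law of two spins supplies the gap in pressure and both of the second moment bounds that are needed. No information about reconstruction on trees is used.

We also show that the free-boundary state is nonequilibrium over \emph{every} sofic approximation throughout the non-uniqueness regime, and we reprove that the plus and minus states are always equilibrium.
\end{abstract}

\tableofcontents

\section{Overview}

Let $\Gamma=\FF_r$ be the free group of rank $r\ge2$, whose Cayley graph is the tree of degree $d=2r$. Consider the Ising model on this tree with interaction strength $J>0$ and no external field. A sofic approximation $\Sigma$ to $\Gamma$ assigns to each invariant measure $\mu$ an entropy $\h_\Sigma(\mu)$ and a pressure $\press_\Sigma(\mu)$, which is entropy minus energy. The measures of largest pressure are the \emph{$\Sigma$-equilibrium states}.

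Equilibrium states are always Gibbs \cite{BM}. Shriver \cite{Shr23a} showed that a Gibbs state can fail to be equilibrium even when its entropy is finite. His example is the free-boundary state $\mu^{\FB}$, for $J$ between the thresholds
\[ J_{uniq}=\arctanh\frac1{d-1}\qquad\text{and}\qquad J_{rec}=\arctanh\frac1{\sqrt{d-1}} . \]
The difficult step is a second moment bound, which guarantees that a typical finite graph has about as many good models for $\mu^{\FB}$ as it has in expectation. In \cite{Shr23a} this is obtained by combining the tail-triviality theorem of \cite{BRZ} with the metastability theory for Glauber dynamics developed in \cite{Shr21}.

Here we deduce the second moment bound from the first moment calculation. Two independent free-boundary configurations have a pointwise product which is again a free-boundary configuration, with $\tanh J$ replaced by $\tanh^2J$. The condition $J\le J_{rec}$ says exactly that this new model is in the \emph{uniqueness} regime, where the free-boundary state has maximal annealed pressure. The data processing inequality turns this remark into a proof.

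\subsection{Statements of main results}

Write $\mu^\pm$ for the plus and minus states, $\press_{\f}$ for the pressure defined with Bowen's $\f$ invariant, and $\PP$ for the uniform distribution on $\Hom(\Gamma,\Sym(n))$. Definitions are given in Section~\ref{sec:defs}. Our main purpose is to prove the following, which is the first main theorem of \cite{Shr23a}.

\begin{mainthm}\label{thm:A}
Suppose $J_{uniq}<J\le J_{rec}$. There are sets $S_n\subset\Hom(\Gamma,\Sym(n))$ with $\PP(S_n)\to1$ such that every sequence $\Sigma=(\sigma_n)$ with $\sigma_n\in S_{m_n}$ and $m_n\to\infty$ has these properties:
\begin{enumerate}
\item $\Sigma$ is a sofic approximation to $\Gamma$;
\item $-\infty<\press_\Sigma(\mu^{\FB})=\press_{\f}(\mu^{\FB})<\press_{\f}(\mu^+)=\press_\Sigma(\mu^+)$.
\end{enumerate}
\end{mainthm}

The proof is in Sections~\ref{sec:first} and \ref{sec:typical}. It consists of the two-spin inequality (Lemma~\ref{lem:max}), its consequence for couplings (Lemma~\ref{lem:couplings}), and a routine count (Proposition~\ref{prop:count}). It uses only textbook inequalities.

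The same two-spin inequality, together with the fact that equilibrium states are Gibbs, gives the other two main theorems of \cite{Shr23a}, one of them in a stronger form.

\begin{mainthm}\label{thm:B}
If $J>J_{uniq}$, then $\mu^{\FB}$ is not $\Sigma$-equilibrium for any sofic approximation $\Sigma$.
\end{mainthm}

In \cite{Shr23a} this is shown when $J\ge2J_{uniq}$ or $J\ge J_{rec}$, and the remaining range is left open.

\begin{mainthm}\label{thm:C}
For all $J>0$ and every sofic approximation $\Sigma$, the states $\mu^\pm$ are $\Sigma$-equilibrium and $\h_\Sigma(\mu^\pm)=\f(\mu^\pm)$. There are no $\f$-equilibrium states other than $\mu^\pm$.
\end{mainthm}

\subsection{Some related work}

Shriver's sequel \cite{Shr23b} treats the second moment in the same way as \cite{Shr23a}. The free energies of the antiferromagnet \cite{CLMS} and of the fixed-magnetization ferromagnet \cite{GPY} on random regular graphs were also found, up to the reconstruction threshold, by appealing to non-reconstruction on the tree; there it is used to truncate the second moment. Lemma~\ref{lem:couplings} takes the place of these arguments for the two states we need.

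Several of our ingredients have precedents. Direct second moment calculations in terms of the overlap of two configurations appear in \cite{MNS} for Erd\H{o}s--R\'enyi graphs, and in \cite{MR} for regular graphs with couplings of random sign. Lemma~\ref{lem:max} identifies the maximizers of the classical Bethe functional. In the uniqueness regime it is the entropy form (cf.~\cite{AG}) of the two-point hypercontractive inequality \cite{Bon}. Part 1 of Lemma~\ref{lem:couplings} is an entropy version of the second moment bound for ferromagnets that Galanis, \v{S}tefankovi\v{c}, Vigoda and Yang proved with matrix norms \cite{GSVY}. Proposition~\ref{prop:count} is the usual combination of two moments with concentration, as in \cite{BBS} and \cite[Proposition 4.1]{Shr23a}; we include a proof for completeness.

The value of the maximal pressure in Section~\ref{sec:every} is due to Dembo and Montanari \cite{DM}, and Theorem~\ref{thm:B} could also be extracted from their formula. Our derivation of it is a form of the interpolation scheme of \cite{DM,DMS}. Recognizing mixtures of $\mu^\pm$ by their edge correlation is an idea of Montanari, Mossel and Sly \cite{MMS}. The sign flip in Section~\ref{sec:plus} is a finite version of the one in \cite{Shr23a}.

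\section{Definitions}\label{sec:defs}

\subsection{Sofic entropy and pressure}

Let $s_1,\dots,s_r$ be the generators of $\Gamma$. The Cayley tree has edges $\{\gamma,s_i\gamma\}$, and $\Gamma$ acts on $\{\pm1\}^\Gamma$ by $(\gamma\cdot\x)(\gamma')=\x(\gamma'\gamma)$. For a finite set $V$, a homomorphism $\sigma\colon\Gamma\to\Sym(V)$ and a labeling $\x\in\{\pm1\}^V$, the \emph{pullback names} and the \emph{empirical distribution} are
\[ (\Pi^\sigma_v\x)(\gamma)=\x(\sigma(\gamma)v),\qquad P^\sigma_\x=\frac1{|V|}\sum_{v\in V}\delta_{\Pi_v^\sigma\x}. \]
For a weak*-open set $\calO$ of measures, put $\Omega(\sigma,\calO)=\{\x: P_\x^\sigma\in\calO\}$.

A sequence $\Sigma=(\sigma_n\colon\Gamma\to\Sym(V_n))$ of homomorphisms is a \emph{sofic approximation} if $|V_n|\to\infty$ and each $\gamma\ne e$ fixes $o(|V_n|)$ points. The \emph{sofic entropy} of an invariant measure $\mu$ is
\[ \h_\Sigma(\mu)=\inf_{\calO\ni\mu}\limsup_{n\to\infty}\frac1{|V_n|}\log|\Omega(\sigma_n,\calO)| . \]
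Allowing approximate homomorphisms would add no generality. Passing to the homomorphisms with the same values on the generators changes each $\sigma_n(\gamma)$ at $o(|V_n|)$ points, and this does not affect $\h_\Sigma$.

The \emph{$\f$ invariant} is given by the same formula with $\frac1n\log\EE|\Omega(\sigma,\calO)|$ in place of the normalized logarithm, where $\sigma$ is uniform in $\Hom(\Gamma,\Sym(n))$ \cite{Bow10a}. The Ising energy of $\mu$ is $-rJc(\mu)$, where $c(\mu)=\frac1r\sum_i\int\x(e)\x(s_i)\,d\mu$. So the two pressures are
\[ \press_\Sigma(\mu)=\h_\Sigma(\mu)+rJc(\mu),\qquad \press_{\f}(\mu)=\f(\mu)+rJc(\mu). \]

\subsection{Edge laws}

We write $\shent$, $\info$ and $\KL(\cdot\|\cdot)$ for Shannon entropy, mutual information and relative entropy. If $\A$ is a finite set and $\nu\in\Prob(\A^2)$ has marginals $\nu^1,\nu^2$, let
\[ F(\nu)=r\shent(\nu)-(r-\tfrac12)\big[\shent(\nu^1)+\shent(\nu^2)\big]. \]
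If $\mu$ is the Markov chain on the tree whose law on every edge is a symmetric $\pi$, then $\f(\mu)=F(\pi)$ \cite{Bow10b}. (For the chains we use, this also follows from Steps 1 and 2 in Section~\ref{sec:count}.) For $\nu\in\Prob(\{\pm1\}^2)$ we put $c(\nu)=\sum_{a,b}ab\,\nu(a,b)$.

\subsection{The Ising model}\label{sec:ising}

Let $\theta=\tanh J$, and define laws on $\{\pm1\}^2$ by
\[ \kappa_\theta(a,b)=\frac{1+\theta ab}4=\frac{e^{Jab}}{4\cosh J},\qquad \pi_h(a,b)\propto\kappa_\theta(a,b)\,e^{h(a+b)}\quad(h\in\mathbb R). \]
Summing out a spin in a field $h$ produces a field $g(h)$ on its neighbor:
\begin{equation}\label{eq:g}
\sum_{b=\pm1}e^{Jab+hb}\propto e^{g(h)a},\qquad\text{where } g(h)=\arctanh(\theta\tanh h).
\end{equation}
In particular the marginals of $\pi_h$ have mean $\tanh(h+g(h))$.

The function $g$ is odd and bounded, and $g'(h)=\theta/(1+(1-\theta^2)\sinh^2h)$ is positive and strictly decreasing on $[0,\infty)$. Let $t\ge0$ be the largest solution of $h=(d-1)g(h)$. Then
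\begin{equation}\label{eq:sign}
(d-1)g(h)-h\ \text{ is positive on }(0,t)\text{ and negative on }(t,\infty).
\end{equation}
Moreover $t>0$ if and only if $(d-1)\theta>1$, that is, $J>J_{uniq}$. The states $\mu^{\FB}$ and $\mu^\pm$ are the Markov chains with edge laws $\pi_0=\kappa_\theta$ and $\pi_{\pm t}$, respectively \cite[Section 12.2]{Geo}.

\section{The gap in $\f$-pressure}\label{sec:first}

For $\nu\in\Prob(\{\pm1\}^2)$ let $B_J(\nu)=F(\nu)+rJc(\nu)$, so that $\press_{\f}(\mu^{\FB})=B_J(\kappa_\theta)$ and $\press_{\f}(\mu^\pm)=B_J(\pi_{\pm t})$. Let $\KL(\nu^j)=\log2-\shent(\nu^j)$ denote relative entropy with respect to a uniform spin. Since $\KL(\nu\|\kappa_\theta)=-\shent(\nu)-Jc(\nu)+\log(4\cosh J)$, we have
\begin{equation}\label{eq:B}
B_J(\nu)-B_J(\kappa_\theta)=(r-\tfrac12)\big[\KL(\nu^1)+\KL(\nu^2)\big]-r\KL(\nu\|\kappa_\theta).
\end{equation}

\begin{lemma}\label{lem:max}
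For every $J>0$, the maximizers of $B_J$ on $\Prob(\{\pm1\}^2)$ are exactly $\pi_t$ and $\pi_{-t}$. In particular:
\begin{enumerate}
\item if $(d-1)\theta>1$, then $\press_{\f}(\mu^{\FB})<\press_{\f}(\mu^+)$;
\item if $(d-1)\theta\le1$, then $(r-\frac12)[\KL(\nu^1)+\KL(\nu^2)]\le r\KL(\nu\|\kappa_\theta)$ for all $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=d/(d-1)$, so that $(r-\frac12)q=r$. Suppose first that neither marginal of $\nu$ is a point mass, and write the mean of $\nu^j$ as $m_j=\tanh(qh_j)$. Then $\KL(\nu^j)=qh_jm_j-\log\cosh(qh_j)$. Let $\rho(a,b)=\kappa_\theta(a,b)e^{h_1a+h_2b}/M(h_1,h_2)$, where the normalizing constant is
\[ M(h_1,h_2)=\cosh h_1\cosh h_2+\theta\sinh h_1\sinh h_2 . \]
Substituting $\KL(\nu\|\kappa_\theta)=\KL(\nu\|\rho)+h_1m_1+h_2m_2-\log M(h_1,h_2)$ in \eqref{eq:B}, the terms $h_jm_j$ cancel and we get
\begin{align*}
B_J(\nu)-B_J(\kappa_\theta)&=r\log M(h_1,h_2)-(r-\tfrac12)\sum_{j=1,2}\log\cosh(qh_j)-r\KL(\nu\|\rho)\\
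&\le\tfrac12\big[\psi(h_1)+\psi(h_2)\big],
\end{align*}
where
\[ \psi(h)=r\log M(h,h)-(d-1)\log\cosh(qh). \]
Here we used $\KL(\nu\|\rho)\ge0$ and the Cauchy--Schwarz inequality $M(h_1,h_2)^2\le M(h_1,h_1)M(h_2,h_2)$. Equality holds exactly when $h_1=h_2$ and $\nu=\pi_{h_1}$.

The function $\psi$ is even, and
\[ \frac{\psi'(h)}d=\frac{(1+\theta)\tanh h}{1+\theta\tanh^2h}-\tanh(qh)=\tanh\big(h+g(h)\big)-\tanh\Big(h+\frac h{d-1}\Big). \]
By \eqref{eq:sign}, $\psi$ is strictly increasing on $[0,t]$ and strictly decreasing on $[t,\infty)$. Hence $B_J(\nu)-B_J(\kappa_\theta)\le\psi(t)$, and equality forces $\nu=\pi_{\pm t}$. If a marginal is a point mass, the bound above holds by continuity with $h_j=\pm\infty$, and $\psi(\pm\infty)<\psi(t)$. Finally, $\pi_{\pm t}$ do give equality, because their marginals have mean $\pm\tanh(t+g(t))=\tanh(\pm qt)$.

Statements 1 and 2 are the cases $t>0$ and $t=0$.
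\end{proof}

\section{Typical sofic approximations (Proof of Theorem \ref{thm:A})}\label{sec:typical}

\subsection{Couplings}

Let $(X,X')$ and $(Y,Y')$ be pairs of spins, each with law $\pi$, defined on the same probability space. We call the law $\lambda$ of $((X,Y),(X',Y'))$ a \emph{self-coupling} of $\pi$. It is an edge law for the alphabet $\{\pm1\}^2$, so $F(\lambda)$ is defined.

\begin{lemma}\label{lem:couplings}
Every self-coupling $\lambda$ of $\pi$ satisfies $F(\lambda)\le2F(\pi)$ in each of the following cases:
\begin{enumerate}
\item $\pi=\pi_t$;
\item $\pi=\kappa_\theta$ and $(d-1)\theta^2\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\nu_{ab}$ be the law of $(Y,Y')$ given $(X,X')=(a,b)$. Conditioning reduces entropy, so
\begin{align*}
F(\lambda)-F(\pi)&=r\shent(Y,Y'\mid X,X')-(r-\tfrac12)\big[\shent(Y\mid X)+\shent(Y'\mid X')\big]\\
&\le\sum_{a,b}\pi(a,b)F(\nu_{ab}).
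\end{align*}
By Lemma~\ref{lem:max}, $F(\nu_{ab})\le F(\pi)+rJ[c(\pi)-c(\nu_{ab})]$. The laws $\nu_{ab}$ average to $\pi$, so the sum is at most $F(\pi)$.

2. By the definition of $F$,
\[ F(\lambda)-2F(\pi)=(r-\tfrac12)\big[\info(X;Y)+\info(X';Y')\big]-r\info(X,X';Y,Y'). \]
Let $\nu$ be the law of $(XY,X'Y')$. Since $X$ and $Y$ are uniform, their joint law is $(a,b)\mapsto\frac12\nu^1(ab)$, and so $\info(X;Y)=\KL(\nu^1)$. Likewise $\info(X';Y')=\KL(\nu^2)$. If $(X,X')$ and $(Y,Y')$ were independent, then $(XY,X'Y')$ would have law $\kappa_{\theta^2}$. The data processing inequality for relative entropy therefore gives $\info(X,X';Y,Y')\ge\KL(\nu\|\kappa_{\theta^2})$. Thus
\[ F(\lambda)-2F(\pi)\le(r-\tfrac12)\big[\KL(\nu^1)+\KL(\nu^2)\big]-r\KL(\nu\|\kappa_{\theta^2}), \]
which is at most $0$ by Lemma~\ref{lem:max}(2) with $\theta^2$ in place of $\theta$.
\end{proof}

\subsection{Counting good models}\label{sec:count}

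\begin{prop}\label{prop:count}
Let $\mu$ be the Markov chain with a symmetric, strictly positive edge law $\pi\in\Prob(\{\pm1\}^2)$. Suppose $F(\lambda)\le2F(\pi)$ for all self-couplings $\lambda$ of $\pi$. Then for each $\delta>0$ and every sufficiently small neighborhood $\calO$ of $\mu$,
\[ \PP\Big\{\big|\tfrac1n\log|\Omega(\sigma,\calO)|-F(\pi)\big|\le\delta\Big\}\to1 . \]
\end{prop}

\begin{proof}
\emph{Step 1: types.} For a finite alphabet $\A$, the \emph{type} of $\x\in\A^n$ over $\sigma$ is $(\nu_1,\dots,\nu_r)$, where $\nu_i$ is the law of $(\x(v),\x(\sigma(s_i)v))$ for a uniform vertex $v$. Both marginals of each $\nu_i$ equal the vector $p$ of label frequencies of $\x$. There are polynomially many types.

Let $N(p)=n!/\prod_a(np(a))!=e^{n\shent(p)+O(\log n)}$, and define $N(\nu_i)$ in the same way. For fixed $\x$, the labeling $\x\circ\sigma(s_i)$ is uniform among the $N(p)$ labelings with frequencies $p$. Of these, $N(\nu_i)/N(p)$ have joint frequencies $\nu_i$ with $\x$. So the expected number of labelings of type $(\nu_1,\dots,\nu_r)$ is
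\begin{equation}\label{eq:types}
N(p)\prod_{i=1}^r\frac{N(\nu_i)}{N(p)^2}=\exp\Big(\frac nr\sum_{i=1}^rF(\nu_i)+O(\log n)\Big),
\end{equation}
uniformly over types. If $\calO$ is small enough, every labeling in $\Omega(\sigma,\calO)$ has $F(\nu_i)\le F(\pi)+\delta/2$ for all $i$. Markov's inequality then gives the upper bound in the proposition.

For the lower bound, choose symmetric laws $\pi^{(n)}\to\pi$ with entries in $\frac1n\mathbb Z$. Let $T=T(\sigma)$ be the set of labelings of type $(\pi^{(n)},\dots,\pi^{(n)})$. A pair of elements of $T$ is a labeling by $\{\pm1\}^2$ whose type consists of self-couplings of $\pi^{(n)}$. Any limit of such couplings is a self-coupling of $\pi$, so by compactness they satisfy $F\le2F(\pi)+o(1)$ uniformly. Hence \eqref{eq:types} gives
\begin{equation}\label{eq:moments}
\EE|T|=e^{nF(\pi)+o(n)},\qquad\EE|T|^2\le e^{2nF(\pi)+o(n)} .
\end{equation}

\emph{Step 2: on average, most elements of $T$ are good models.} Let $\calO_{R,\eta}$ be the set of measures whose marginal on the radius-$R$ ball is at total variation distance less than $\eta$ from that of $\mu$. Fix $R,\eta$ with $\calO_{R,2\eta}\subset\calO$, and let $G(\sigma)=T(\sigma)\cap\Omega(\sigma,\calO_{R,\eta})$. We claim that $\EE|G|/\EE|T|\to1$.

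By symmetry this ratio equals $\PP\{\x\in G\mid\x\in T\}$ for any fixed $\x$ with the right label frequencies. Given $\x\in T$, the permutations $\sigma(s_i)$ are independent, and each is uniform among those with the prescribed edge counts. Pick two independent uniform vertices and reveal their radius-$R$ neighborhoods one edge at a time. Only boundedly many edges are revealed. So, given the past, an edge from a vertex labeled $a$ leads to a new vertex with probability $1-o(1)$, and to the label $b$ with probability $\pi(a,b)/\pi^1(a)+o(1)$. The two pullback names, restricted to the ball, therefore converge in law to two independent samples from $\mu$. Thus the frequency of each pattern on the ball has mean tending to its $\mu$-probability and variance tending to $0$. Chebyshev's inequality proves the claim.

\emph{Step 3: concentration.} Let $W_n=\{\sigma:|G(\sigma)|\ge\frac12\EE|G|\}$. By the Paley--Zygmund inequality, Step 2 and \eqref{eq:moments},
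\[ \PP(W_n)\ge\frac{(\EE|G|)^2}{4\,\EE|T|^2}\ge e^{-o(n)} . \]
Let $\Delta(\sigma)$ be the Hamming distance from $\sigma$ to $W_n$, that is, the least number of the $rn$ values $\sigma(s_i)v$ that must be changed to reach $W_n$. Reveal these values one at a time. Two possible outcomes of a step can be coupled by a transposition, which changes at most two values. So the Doob martingale of $\Delta$ has increments at most $2$, and the Azuma--Hoeffding inequality gives (as in \cite{Mau})
\[ \PP(W_n)=\PP\{\Delta=0\}\le\exp\big(-(\EE\Delta)^2/8rn\big). \]
Hence $\EE\Delta=o(n)$, and with probability tending to $1$ there is some $\tau\in W_n$ within distance $o(n)$ of $\sigma$. For any labeling, the pullback names over $\sigma$ and over $\tau$ then agree on the radius-$R$ ball at all but $o(n)$ vertices. So for large $n$ we have $G(\tau)\subset\Omega(\sigma,\calO_{R,2\eta})$, and
\[ |\Omega(\sigma,\calO)|\ge|G(\tau)|\ge\tfrac12\EE|G|=e^{nF(\pi)+o(n)}.\qedhere \]
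\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Since $J\le J_{rec}$ means $(d-1)\theta^2\le1$, Lemma~\ref{lem:couplings} shows that Proposition~\ref{prop:count} applies to both $\mu^{\FB}$ and $\mu^+$. For each of these two states choose a decreasing neighborhood basis $(\calO_k)$, with $\calO_k$ small enough for the proposition to hold with $\delta=1/k$.

Let $E_{k,n}$ be the event that the two resulting estimates hold and that every $\gamma\ne e$ of length at most $k$ fixes at most $n/k$ points. The exploration in Step 2, carried out without labels, shows that each $\gamma\ne e$ has $o(n)$ fixed points in expectation. So $\PP(E_{k,n})\to1$ for each $k$. Let $k_n\to\infty$ slowly enough that $S_n=\bigcap_{k\le k_n}E_{k,n}$ satisfies $\PP(S_n)\to1$.

If $\sigma_n\in S_{m_n}$ and $m_n\to\infty$, then for each $k$ we have $\sigma_n\in E_{k,m_n}$ for all large $n$. Therefore $\Sigma$ is a sofic approximation, and
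\[ \h_\Sigma(\mu^{\FB})=F(\kappa_\theta)=\f(\mu^{\FB}),\qquad\h_\Sigma(\mu^+)=F(\pi_t)=\f(\mu^+). \]
These numbers are finite, and the strict inequality between the pressures is Lemma~\ref{lem:max}(1). \qed

\section{Arbitrary sofic approximations (Proof of Theorem \ref{thm:B})}\label{sec:every}

The last two sections do not depend on Section~\ref{sec:typical}. We use the following special case of the Lanford--Ruelle theorem of Barbieri and Meyerovitch \cite{BM}: \emph{for any sofic approximation $\Sigma$, every $\Sigma$-equilibrium state of the Ising model on $\{\pm1\}^\Gamma$ is a Gibbs measure.} Write $c^+(J)=c(\pi_t)=c(\mu^\pm)$.

\begin{lemma}\label{lem:gibbs}
Every invariant Gibbs measure $\mu$ satisfies $c(\mu)\le c^+(J)$. If equality holds, then $\mu$ is a convex combination of $\mu^+$ and $\mu^-$.
\end{lemma}

\begin{proof}
Root the tree at an edge $\{e,s_i\}$, so that its endpoints have depth $0$ and every vertex has $d-1$ children. Condition on all spins at depth at least $R$, and sum out spins using \eqref{eq:g}. For $k<R$, the conditional law of the spins at depth at most $k$ is the Ising model on that finite tree, with a field $h_w$ at each vertex $w$ of depth $k$. These fields are given by
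\begin{equation}\label{eq:rec}
h_w=\sum_{z\text{ child of }w}g(h_z),
\end{equation}
starting from $h_z=\pm\infty$ at depth $R$ according to the spin there. So $|h_w|\le t_{R-k}$, where $t_0=\infty$ and $t_{j+1}=(d-1)g(t_j)$. By \eqref{eq:sign}, $t_j\downarrow t$.

As $R\to\infty$ the conditional laws converge almost surely, by the backward martingale theorem. So do the fields, which are bounded and are determined by these laws. The limiting fields describe $\mu$ conditioned on the tail $\sigma$-algebra. They satisfy \eqref{eq:rec} and $|h_w|\le t$.

Given the tail, the mean of $\x(e)\x(s_i)$ is $(\theta+\xi)/(1+\theta\xi)$, where $\xi=\tanh h_e\tanh h_{s_i}\le\tanh^2t$. This is strictly increasing in $\xi$. So it is at most $c^+(J)$, with equality only if $h_e=h_{s_i}=\pm t$. In that case, since $g$ is strictly increasing and $t=(d-1)g(t)$, the recursion \eqref{eq:rec} forces every field to take this same value. The conditional law is then $\mu^\pm$. Averaging over the tail and over $i$ proves both claims.
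\end{proof}

\begin{prop}\label{prop:every}
For every $\Sigma$ and $J>0$, the maximum of $\press_\Sigma$ is $\press_{\f}(\mu^+)$, and each $\Sigma$-equilibrium state is a convex combination of $\mu^+$ and $\mu^-$.
\end{prop}

\begin{proof}
For $J\ge0$ let
\[ P(J)=\max_\mu\big[\h_\Sigma(\mu)+rJc(\mu)\big],\qquad Q(J)=\max_\nu\big[F(\nu)+rJc(\nu)\big], \]
where $\mu$ ranges over invariant measures and $\nu$ over $\Prob(\{\pm1\}^2)$. The first maximum exists because $\h_\Sigma$ is upper semicontinuous. Both functions are convex and Lipschitz, and for each of them the value of $rc(\cdot)$ at any maximizer is a subgradient. By Lemma~\ref{lem:max}, $Q(J)=\press_{\f}(\mu^+)$ and $rc^+(J)$ is a subgradient of $Q$. Maximizers of the first expression are Gibbs, so Lemma~\ref{lem:gibbs} gives $P'\le rc^+=Q'$ almost everywhere. Thus $P-Q$ is nonincreasing.

At $J=0$ we have $P(0)\le\log2=F(\kappa_0)\le Q(0)$. At the other end, the point mass at the all-plus configuration shows that $P(J)\ge rJ$, while
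\[ Q(J)-rJ=\max_\nu\big[F(\nu)-2rJ\,\nu\{a\ne b\}\big]\longrightarrow0\qquad(J\to\infty). \]
Indeed, by compactness the limit is the maximum of $F$ over laws supported on the diagonal, where $F(\nu)=(1-r)\shent(\nu)$. So the nonincreasing function $P-Q$ is at most $0$ at $J=0$ and has limit at least $0$. Hence $P=Q$.

If $\mu$ is $\Sigma$-equilibrium at $J$, then $rc(\mu)$ is now a subgradient of $Q$ at $J$, so $c(\mu)\ge c^+(K)$ for all $0<K<J$. By \eqref{eq:sign}, $t$ depends continuously on $J$, and hence so does $c^+$. Therefore $c(\mu)\ge c^+(J)$, and the equality case of Lemma~\ref{lem:gibbs} applies.
\end{proof}

If $J>J_{uniq}$ then $t>0$, so $c(\mu^{\FB})=\theta<c^+(J)$. Thus $\mu^{\FB}$ is not a convex combination of $\mu^\pm$, and Theorem~\ref{thm:B} follows.

\section{The plus and minus states (Proof of Theorem \ref{thm:C})}\label{sec:plus}

\begin{lemma}\label{lem:flip}
If $\mu$ is a convex combination of $\mu^+$ and $\mu^-$, then $\h_\Sigma(\mu)\le\h_\Sigma(\mu^+)$.
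\end{lemma}

\begin{proof}
We may assume $t>0$, since otherwise $\mu^+=\mu^-$. Let $\chi_L(\x)$ be the sign of $\sum_{|j|\le L}\x(s_1^j)$. By the law of large numbers for a two-state Markov chain, $\chi_L\to\pm1$ almost surely under $\mu^\pm$. Define a continuous map by $(\Theta_L\x)(\gamma)=\chi_L(\gamma\cdot\x)\,\x(\gamma)$, and a clopen set by $C_L=\{\x:\chi_L(\x)\ne\chi_L(s_1\cdot\x)\}$. Then $(\Theta_L)_*\mu\to\mu^+$ and $\mu(C_L)\to0$.

Given $\calO\ni\mu^+$ and $\varepsilon\in(0,\frac12)$, we can therefore choose $L$ and a neighborhood $\calU$ of $\mu$ such that every $\mu'\in\calU$ has $(\Theta_L)_*\mu'\in\calO$ and $\mu'(C_L)<\varepsilon$. For $\x\in\Omega(\sigma_n,\calU)$ put $\chi(v)=\chi_L(\Pi_v^{\sigma_n}\x)$ and $\y(v)=\chi(v)\x(v)$. Then $P_\y^{\sigma_n}=(\Theta_L)_*P_\x^{\sigma_n}$, so $\y\in\Omega(\sigma_n,\calO)$.

Along the cycles of $\sigma_n(s_1)$, the function $\chi$ changes sign at most $\varepsilon|V_n|$ times in total. It is determined by the places where it does so and by one sign per cycle, and there are $o(|V_n|)$ cycles because $\Sigma$ is a sofic approximation. As $\x=\chi\y$, we obtain
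\[ |\Omega(\sigma_n,\calU)|\le e^{(\shent(\varepsilon,1-\varepsilon)+o(1))|V_n|}\,|\Omega(\sigma_n,\calO)| . \]
Since $\varepsilon$ and $\calO$ were arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\mu$ be a $\Sigma$-equilibrium state. By Proposition~\ref{prop:every} it is a convex combination of $\mu^\pm$, so it has the same energy as $\mu^+$. By Lemma~\ref{lem:flip}, $\mu^+$ is then also $\Sigma$-equilibrium, and $\press_\Sigma(\mu^+)=\press_{\f}(\mu^+)$. The same holds for $\mu^-$ by symmetry.

For the last assertion, let $\mu$ be any invariant measure and let $\nu_i$ be the law of $(\x(e),\x(s_i))$. Bowen showed that $\f(\mu)\le\frac1r\sum_iF(\nu_i)$, with equality exactly when $\mu$ is a Markov chain \cite[Theorem 11.1]{Bow10b}. With Lemma~\ref{lem:max} this gives
\[ \press_{\f}(\mu)\le\frac1r\sum_{i=1}^rB_J(\nu_i)\le\press_{\f}(\mu^+). \]
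Equality requires $\mu$ to be a Markov chain with every $\nu_i\in\{\pi_t,\pi_{-t}\}$. The $\nu_i$ share a marginal, so they are then all equal, and $\mu=\mu^\pm$.
\end{proof}

\end{document}
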